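\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\title{On conductance, spectral gap and the $\log^2 n$ barrier\\ for expander decompositions of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After the deletion of an $\eps$ fraction of its edges, any graph on $n$ vertices falls into components of conductance $\Omega(\eps/\log n)$, and the logarithm cannot be avoided. Cheeger's inequality then gives each component a spectral gap $\Omega(\eps^2/\log^2 n)$. We show that the second bound, unlike the first, can be improved by a power of $\log n$: the components can be chosen to have spectral gap $\Omega(\eps^2/\log^{1.9}n)$. No assumption is made on the degrees or on the edge weights, so the result holds for every finite reversible Markov chain. We also study fractional partitions, in which a vertex may be shared among several parts. For these we obtain the optimal order $1/\log n$, both for the spectral gap and for the logarithmic Sobolev constant.
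\end{abstract}

\section{Introduction}

We study the rate at which a random walk converges to equilibrium on the pieces of an arbitrary graph. The usual route to such a rate goes through the conductance $\Phi$. By the theorem of Sinclair and Jerrum~\cite{SJ}, a discrete form of Cheeger's inequality, the spectral gap is at least of order $\Phi^2$. For example, Acan and Pittel~\cite{AP} proved that, with high probability, the uniform attachment graph has conductance $\Omega(\log^{-1}n)$. They concluded that the walk on it converges at rate $\Omega(\log^{-2}n)$, and compared this with the giant component of a sparse random graph, where the mixing time is of order $\log^2n$ by the results of Fountoulakis and Reed~\cite{FR} and of Benjamini, Kozma and Wormald~\cite{BKW}.

The pair of bounds $\log^{-1}n$ and $\log^{-2}n$ is universal in the following sense. By cutting repeatedly along sparse cuts, one can delete an $\eps$ fraction of the edges of \emph{any} graph so that all components have conductance $\Omega(\eps/\log n)$, and therefore spectral gap $\Omega(\eps^2/\log^2n)$. Such \emph{expander decompositions} go back to Goldreich and Ron~\cite{GR} and to Kannan, Vempala and Vetta~\cite{KVV}. The spectral form was used by Trevisan~\cite{Tre} for unique games and by Spielman and Teng~\cite{ST} for sparsification. Decompositions are now a basic tool in graph algorithms; see Saranurak and Wang~\cite{SW}.

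For conductance the logarithm is necessary, as the hypercube shows; see Alev, Anari, Lau and Oveis Gharan~\cite{AALO}, and Moshkovitz and Shapira~\cite{MS} for related lower bounds in sparse graphs. Recently Bansal, Jambulapati and Saranurak~\cite{BJS}, followed by Anand~\cite{Ana}, reduced the loss from $\log^2n$ to $\log^{1+o(1)}n$ for decompositions into flow expanders. This does not improve the spectral bound: a path of length $\log n$ has flow expansion of order $\log^{-1}n$ and spectral gap of order $\log^{-2}n$. To our knowledge, $\log^{-2}n$ has remained the best guarantee for the spectral gap in general graphs.

In this paper we lower the exponent from $2$ to $19/10$, for all graphs and all edge weights. We do not determine the best exponent, which lies between $1$ and $19/10$. For fractional partitions we do determine it, and it equals $1$.

Here is the reason for the gain. A set with spectral gap $\lambda$ can be cut at relative cost $\sqrt\lambda$. After $m\approx\log n$ rounds of cutting, a typical piece resembles an $m$-dimensional box, and the total cost is $m\sqrt\lambda$. Boxes are wasteful. Following Raz~\cite{Raz}, Kindler, O'Donnell, Rao and Wigderson~\cite{KORW} found tiles for the lattice $\mathbb Z^m$ with surface area $O(\sqrt m)$; see also Alon and Klartag~\cite{AK}. The use of fractional assignments, whose squared costs add up before they are rounded, comes from this line of work, in particular from Barak, Hardt, Haviv, Rao, Regev and Steurer~\cite{BHHRRS}. Those constructions have all $m$ coordinates available in advance. In our problem, each coordinate exists only inside the piece cut out by the earlier ones, and it is controlled only on average over that piece. We therefore cannot pass to a round subset of the box, which would be exponentially small. Instead we combine the cuts in pairs, along a binary tree, and shave off one small corner at each node. The saving in surface area is linear in the size of the corner, while the loss in volume is quadratic.

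Section~\ref{sec:results} contains the notation and the statements. In Section~\ref{sec:split} we carry out one round of cutting, in fractional form. In Section~\ref{sec:windows} we show how to combine rounds, and in Section~\ref{sec:partition} we deduce the decomposition theorem. Section~\ref{sec:fractional} deals with fractional partitions.

\section{Main results}\label{sec:results}

\noindent\textbf{Notation.} A \emph{weighted graph} is a set $V$ of $n\ge2$ vertices with a symmetric function $w:V\times V\to[0,\infty)$. Loops are allowed, and we assume that each degree $d(x):=\sum_yw(x,y)$ is positive. For disjoint $S,T\subseteq V$, let
\[
d(S):=\sum_{x\in S}d(x),\qquad w(S,T):=\sum_{x\in S,\,y\in T}w(x,y),\qquad \nabla(S):=w(S,V\setminus S).
\]
We write $E(S)$ for the set of unordered pairs $xy$ of distinct vertices of $S$ with $w(x,y)>0$. We write $a_+$ for $\max(a,0)$, and $\log$ is the natural logarithm. For a real or vector valued function $g$ on $S$, let
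\[
\cE_S(g):=\sum_{xy\in E(S)}w(x,y)\,|g(x)-g(y)|^2 .
\]
The \emph{spectral gap} of a set $S$ with $|S|\ge2$ is
\[
\lambda(S):=\min_{g\text{ non-constant}}\ \frac{\cE_S(g)}{\min_c\sum_{x\in S}d(x)(g(x)-c)^2},
\]
and $\lambda(S):=\infty$ if $|S|=1$. This is the gap of the walk on $S$ which stays put whenever it attempts to leave $S$. Replacing $d$ by the degrees of the induced subgraph can only decrease the denominator. So $\lambda(S)$ is also a lower bound for the gap of the ordinary walk on that subgraph.

Our first result finds a single set with a small boundary and a large gap. Put
\[
\lambda_*(n,\eps):=\frac{\eps^2}{20000\,(\log_2n)^{19/10}}.
\]

\begin{theorem}\label{thm:one}
Let $0<\eps\le1$. Every weighted graph on $n$ vertices has a non-empty vertex set $T$ with $\nabla(T)\le\eps\,d(T)$ and $\lambda(T)\ge\lambda_*(n,\eps)$.
\end{theorem}

Removing such sets one at a time gives the decomposition.

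\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Every weighted graph on $n$ vertices has a partition $V=V_1\sqcup\dots\sqcup V_r$ such that
\[
\sum_{i<j}w(V_i,V_j)\le\eps\,d(V)\qquad\text{and}\qquad\lambda(V_i)\ge\lambda_*(n,\eps)\quad\text{for all }i.
\]
\end{theorem}

Applying this with $\eps/2$, and using the spectral expansion of the transition matrix, we obtain the following.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. For $0<\eps\le1$, one can delete at most $\eps|E|$ edges from any graph $(V,E)$ on $n$ vertices so that, on each remaining component, the lazy random walk and its stationary distribution $\pi$ satisfy
\[
\bigl|P^t(j\,|\,i)-\pi(j)\bigr|\le\sqrt{\frac{\pi(j)}{\pi(i)}}\,\exp\left(-\frac{c\,\eps^2\,t}{\log^{19/10}n}\right).
\]
\end{corollary}

Next we allow the parts to share vertices. A \emph{fractional partition} is a finite list of non-zero functions $f_i:V\to[0,1]$ with $\sum_if_i\equiv1$. The $i$-th part has vertex weights and edge weights
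\[
d_i(x):=d(x)f_i(x),\qquad w_i(x,y):=w(x,y)\,H\bigl(f_i(x),f_i(y)\bigr),
\]
where $H(a,b):=2ab/(a+b)$ is the harmonic mean and $H(0,0):=0$. Then $\sum_id_i=d$ and $\sum_iw_i\le w$, and also $\sum_yw_i(x,y)\le2d_i(x)$. If the $f_i$ are indicator functions, the parts are the induced subgraphs of an ordinary partition. For a measure $\mu$ on $V$ and a function $f\ge0$ with $\mu$-average $\bar f$, let $\Ent_\mu(f):=\sum_x\mu(x)f(x)\log(f(x)/\bar f\,)$.

\begin{theorem}\label{thm:frac}
Let $0<\eps\le1$. Every weighted graph on $n$ vertices has a fractional partition such that
\[
\sum_{xy\in E(V)}\Bigl(w(x,y)-\sum_iw_i(x,y)\Bigr)\le\eps\,d(V),
\]
and such that, for all $i$ and all $g:V\to\mathbb R$,
\begin{equation}\label{eq:lsi}
\sum_{xy\in E(V)}w_i(x,y)\bigl(g(x)-g(y)\bigr)^2\ge\frac{\eps}{\log n}\,\Ent_{d_i}(g^2).
\end{equation}
In particular, each part has spectral gap at least $2\eps/\log n$.
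\end{theorem}

For each fixed $\eps<1/2$, the order $1/\log n$ is the best possible; see Remark~\ref{rem:cube}.

We will use the following standard fact from the proof of Cheeger's inequality.

\begin{lemma}\label{lem:nodal}
If $|T|\ge2$, then there is a non-zero function $g\ge0$ on $T$ with $|\supp g|\le|T|/2$ and $\cE_T(g)\le\lambda(T)\sum_{x\in T}d(x)g(x)^2$.
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction for $\lambda(T)$ with $\sum_xd(x)f(x)=0$. It takes both signs, and we may assume that it is positive on at most half of $T$. For $g=f_+$,
\[
\cE_T(g)\le\sum_{xy\in E(T)}w(x,y)\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)=\lambda(T)\sum_{x\in T}d(x)g(x)^2.\qedhere
\]
\end{proof}

\section{What does not split expands}\label{sec:split}

In this section we divide a set fractionally into pieces of at most half its size and one remainder. The support of the remainder has a large gap and a small boundary. The proof uses a discrete version of the free boundary functional of Alt and Caffarelli~\cite{AC}, together with Maz'ya's dyadic truncation~\cite{Maz}.

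\begin{lemma}\label{lem:split}
Let $\varnothing\ne S\subseteq V$ and $0<\Lambda\le1/16$. There is a finite list $\psi=(\psi_0,\psi_1,\dots)$ of non-negative functions on $S$, with $\sum_i\psi_i^2\equiv1$ and $|\supp\psi_i|\le|S|/2$ for $i\ne0$, such that, with $T:=\supp\psi_0$,
\begin{enumerate}
\item[(a)] $\cE_S(\psi)\le\Lambda\,d(S)$,
\item[(b)] $w(T,S\setminus T)\le4\sqrt\Lambda\,d(S)$,
\item[(c)] $T=\varnothing$ or $\lambda(T)\ge\Lambda/30$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the coordinates other than $\psi_0$ by the sets $B\subseteq S$ with $1\le|B|\le|S|/2$, and require $\supp\psi_B\subseteq B$. Among all such non-negative $\psi$ with $|\psi|\equiv1$, choose one that minimizes
\[
\cE_S(\psi)+\Lambda\,d(\supp\psi_0).
\]
The minimum exists, since this is a lower semicontinuous function on a compact set. Comparison with $\psi_0\equiv1$ gives (a).

\medskip\noindent\textbf{(b)} Let $t=\sqrt\Lambda\le1/4$ and $\theta=\min(\psi_0,t)$. Obtain $\hat\psi$ from $\psi$ by replacing $\psi_0$ with $(\psi_0-t)_+=\psi_0-\theta$. Both $\theta$ and $\psi_0-\theta$ are non-decreasing functions of $\psi_0$, so $\cE_S(\hat\psi)\le\cE_S(\psi)-\cE_S(\theta)$. Also $|\hat\psi|\ge1-t$. For non-zero vectors $a,b$,
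\begin{equation}\label{eq:polar}
|a-b|^2=\bigl(|a|-|b|\bigr)^2+|a||b|\,\Bigl|\frac a{|a|}-\frac b{|b|}\Bigr|^2 .
\end{equation}
Since $1\le(1-t)^{-2}\le1+4t$, it follows that
\[
\cE_S\bigl(\hat\psi/|\hat\psi|\bigr)\le(1+4t)\,\cE_S(\psi)-\cE_S(\theta).
\]
Let $T'=\{0<\psi_0\le t\}$. The zeroth coordinate of $\hat\psi/|\hat\psi|$ has support $T\setminus T'$. So, by minimality and (a),
\[
\cE_S(\theta)+\Lambda\,d(T')\le4t\Lambda\,d(S).
\]
Now $w(T\setminus T',S\setminus T)\le\cE_S(\theta)/\Lambda$ and $w(T',S\setminus T)\le d(T')$. Adding these bounds gives (b).

\medskip\noindent\textbf{(c)} We may assume that $|T|\ge2$. Take $g$ from Lemma~\ref{lem:nodal}, and let $B=\supp g$. Let $h:S\to[0,1]$ vanish outside $B$. Replace $\psi_0$ with the two coordinates $\psi_0\cos(\pi h/2)$ and $\eta:=\psi_0\sin(\pi h/2)$. The product $\psi_0(x)\psi_0(y)$ is at most $1$, and it vanishes unless $x,y\in T$. So, by \eqref{eq:polar}, $\cE_S$ increases by at most $(\pi^2/4)\cE_T(h)$.

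Next replace the pair $(\psi_B,\eta)$ with the single coordinate $(\psi_B^2+\eta^2)^{1/2}$, which does not increase $\cE_S$. The result is an admissible list, whose zeroth coordinate has support $T\setminus\{h=1\}$. By minimality,
\begin{equation}\label{eq:cap}
\Lambda\,d(\{h=1\})\le\frac{\pi^2}4\,\cE_T(h).
\end{equation}
We apply this to $h_j=\min\bigl(1,(2^{-j}g-1)_+\bigr)$, $j\in\mathbb Z$. These are non-decreasing functions of $g$ with $\sum_j2^jh_j=g$, whence $\sum_j4^j\cE_T(h_j)\le\cE_T(g)$. Further, $h_j=1$ exactly when $g\ge2^{j+1}$, so $\sum_j4^j\one_{\{h_j=1\}}\ge g^2/12$. Multiplying \eqref{eq:cap} by $4^j$ and summing, we get
\[
\frac\Lambda{12}\sum_xd(x)g(x)^2\le\frac{\pi^2}4\,\cE_T(g)\le\frac{\pi^2}4\,\lambda(T)\sum_xd(x)g(x)^2 .
\]
Thus $\lambda(T)\ge\Lambda/(3\pi^2)\ge\Lambda/30$.
\end{proof}

\section{Windows and their products}\label{sec:windows}

We now introduce a description of fractional cuts that behaves well under repetition.

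\subsection{Families of windows}

For a non-empty set $S\subseteq V$, let $\bar S$ be the space obtained from $S$ by joining $x$ and $y$ with a unit segment whenever $xy\in E(S)$. Let $dp$ be the measure on $\bar S$ which is $w(x,y)$ times length on the segment $xy$. Its total mass is at most $d(S)$. We orient each segment once and for all, and a prime denotes the derivative along it.

\begin{definition}
A \emph{window} on $S$ is a function $W:\bar S\to[0,1]$ which is Lipschitz on each closed segment. Its \emph{vertex set} is $S_W:=\{x\in S:W(x)>0\}$. A \emph{family} on $S$ is a finite measure $\nu$ on windows such that
\begin{equation}\label{eq:unif}
\nu\{W:W(p)>u\}=1-u\qquad(p\in\bar S,\ 0\le u\le1).
\end{equation}
A \emph{test function} is a bounded Borel function $\varphi\ge0$ on $[0,1]$ with $\varphi(0)=0$. The family has \emph{cost at most $b$} if there is a function $a\ge0$ on $\bar S$, with $\int a\,dp\le b^2d(S)$, such that for almost every $p$ and all test functions $\varphi$,
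\begin{equation}\label{eq:cost}
\int\varphi(W(p))\,W'(p)^2\,d\nu\le a(p)\int_0^1\varphi .
\end{equation}
\end{definition}

By \eqref{eq:unif}, the sets $S_W$ cover each vertex of $S$ with total weight $1$. In particular,
\begin{equation}\label{eq:vol}
\int d(S_W)\,d\nu=d(S).
\end{equation}
We would like the sets $S_W$ to be $2^{2^k}$ times smaller than $S$. The extent to which they are not is measured by the \emph{shortfall}
\[
D_k(\nu):=\int d(S_W)\left(2^k-\log_2\frac{|S|}{|S_W|}\right)_+d\nu .
\]
Here and below, windows with $S_W=\varnothing$ contribute zero to such integrals.

\begin{lemma}\label{lem:basic}
Let $\nu$ be a family on $S$ of cost at most $b$.
\begin{enumerate}
\item[(a)] If $S\subseteq Q\subseteq V$, then $\int w(S_W,Q\setminus S_W)\,d\nu\le w(S,Q\setminus S)+b\,d(S)$.
\item[(b)] For almost every $p$ and all test functions $\varphi$, we have $\int\varphi(W(p))\,W'(p)\,d\nu=0$.
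\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:unif}, \eqref{eq:cost} and the Cauchy--Schwarz inequality, for almost every $p$,
\begin{equation}\label{eq:l1}
\int\one_{\{0<W(p)\le u\}}\,|W'(p)|\,d\nu\le u\sqrt{a(p)}\qquad(0<u\le1).
\end{equation}

\noindent\textbf{(a)} The edges from $S_W$ to $Q\setminus S$ contribute exactly $w(S,Q\setminus S)$. On a segment from $S_W$ to $S\setminus S_W$, the window runs through all small positive values. Hence
\[
w(S_W,S\setminus S_W)\le\liminf_{u\downarrow0}\frac1u\int\one_{\{0<W\le u\}}|W'|\,dp .
\]
By Fatou's lemma and \eqref{eq:l1}, the $\nu$-integral of the left side is at most $\int\sqrt a\,dp\le b\,d(S)$.

\medskip\noindent\textbf{(b)} Fix a rational $u\in(0,1]$. The function $\min(W,u)$ has derivative $\one_{\{0<W\le u\}}W'$ almost everywhere. By \eqref{eq:unif}, $\int\min(W(p),u)\,d\nu$ does not depend on $p$. Fubini's theorem, which applies by \eqref{eq:l1}, gives $\int\one_{\{0<W(p)\le u\}}W'(p)\,d\nu=0$ for almost every $p$. This is enough, since the intervals $(0,u]$ with rational $u$ determine a finite signed measure on $(0,1]$.
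\end{proof}

Lemma~\ref{lem:split} provides the families with which we start.

\begin{lemma}\label{lem:leaf}
Let $S$, $\Lambda$ and $T$ be as in Lemma~\ref{lem:split}. There is a family $\nu$ on $S$ of cost at most $4\sqrt\Lambda$, with $D_0(\nu)\le d(T)$.
\end{lemma}

\begin{proof}
Extend $\psi$ to each segment $xy$ by moving at constant speed along the shortest arc of the unit sphere from $\psi(x)$ to $\psi(y)$. On this segment $|\psi'|\le\frac\pi2|\psi(x)-\psi(y)|$. For each index $i$ and each $r\in(0,1]$, let
\[
W_{i,r}=\bigl(1-r/\psi_i^2\bigr)_+,
\]
with the value $0$ where $\psi_i=0$. Let $\nu$ be given by counting measure in $i$ and Lebesgue measure in $r$. Then $\nu\{W(p)>u\}=(1-u)\sum_i\psi_i(p)^2=1-u$.

Where $W_{i,r}>0$, we have $|W_{i,r}'|\le2|\psi_i'|/\psi_i$. Also $\int_0^1\varphi(W_{i,r}(p))\,dr=\psi_i(p)^2\int_0^1\varphi$. So \eqref{eq:cost} holds with $a=4|\psi'|^2$, and
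\[
\int a\,dp\le\pi^2\,\cE_S(\psi)\le16\Lambda\,d(S).
\]
The vertex set of $W_{i,r}$ lies in the original support of $\psi_i$. Therefore only $i=0$ contributes to the shortfall, and $D_0(\nu)\le\sum_xd(x)\psi_0(x)^2\le d(T)$.
\end{proof}

\subsection{Shaving a corner}

Cutting twice at cost $b$ would ordinarily cost $2b$. We will reduce this to $\sqrt M\,b$, at the price of multiplying the shortfall by $R$, where
\[
R:=\frac{25}{24},\qquad M:=R\left(\frac{27}{16}+\frac{15}8\right)=\frac{475}{128}<4 .
\]

\begin{lemma}\label{lem:corner}
There is a Lipschitz function $F:[0,1]^2\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $F(u,v)\le2\min(u,v)$,
\item[(ii)] the set $\{F>t\}$ has area $(1-t)/R$ for $0\le t\le1$,
\item[(iii)] $\iint\varphi(F)\,F_u^2\,du\,dv\le\frac{27}{16}\int_0^1\varphi$ for all test functions $\varphi$,
\item[(iv)] $\int_0^1\varphi(F)\,F_v^2\,dv\le\frac{15}8\int_0^1\varphi$ for all test functions $\varphi$ and all $u$.
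\end{enumerate}
Here the partial derivatives $F_u,F_v\ge0$ are taken to be $0$ where $F$ is not differentiable.
\end{lemma}

\begin{proof}
Let
\[
s(u,v)=\min\left\{u,\ v,\ v+\frac u2-\frac15\right\}.
\]
For $0\le\sigma\le1$, put
\[
\ell(\sigma)=\Bigl(\frac15-\frac\sigma2\Bigr)_+,\qquad q(\sigma)=1-\sigma-\frac{\ell(\sigma)}2 .
\]
Then $0<q\le9/10$ on $[0,1)$. The set $\{s>\sigma\}$ is the square $(\sigma,1]^2$ with a corner removed, namely a right triangle with legs $2\ell$ and $\ell$. Its area is $A(\sigma)=(1-\sigma)^2-\ell^2$. We have $A(0)=1/R$ and $A'=-2q$. Hence $\Gamma:=1-RA$ is an increasing bijection of $[0,1]$, and $\Gamma'=2Rq\le15/8$. Define $F=\Gamma(s_+)$.

Properties (i) and (ii) are immediate. For (iv), use $F_v^2\le\frac{15}8F_v$ and change variables.

For (iii), consider the points with $s=\sigma>0$ at which $s_u\ne0$. Those with $s=u$ have $\sigma+\ell<v<1$, and there $s_u^2\,du=d\sigma$. Those with $s=v+u/2-1/5$ have $\sigma<v<\sigma+\ell$, and there $s_u^2\,du=\frac12\,d\sigma$. Since $(1-\sigma-\ell)+\ell/2=q$,
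\[
\iint\varphi(F)\,F_u^2\,du\,dv=\int_0^1\varphi(\Gamma(\sigma))\,\Gamma'(\sigma)^2\,q(\sigma)\,d\sigma\le\frac{15}8\cdot\frac9{10}\int_0^1\varphi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
Let $\varnothing\ne S\subseteq V$ and $k\ge0$. Suppose that each non-empty $Q\subseteq S$ carries a family $\nu_Q$ of cost at most $b$. Then $S$ carries a family $\nu^*$ of cost at most $\sqrt M\,b$, with
\begin{equation}\label{eq:short}
D_{k+1}(\nu^*)\le R\left(D_k(\nu_S)+\int D_k(\nu_{S_U})\,\nu_S(dU)\right).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{(1)} We first extend each $\nu_Q$ to $\bar S$. Call a point of $\bar S$ \emph{remote} if it is a vertex outside $Q$, or if it lies on a segment with no endpoint in $Q$. Extend a window $W$ on $Q$ by the constant $W(x)$ on the interior of each segment from $x\in Q$ to $S\setminus Q$, and by $0$ at the remote points. Then add \emph{dummy} functions, indexed by $v\in(0,1]$ with Lebesgue measure, which equal $v$ at the remote points and $0$ elsewhere. Call the resulting measure $\tilde\nu_Q$. For $Q=\varnothing$ it consists of the dummy functions alone.

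The measure $\tilde\nu_Q$ satisfies \eqref{eq:unif} on all of $\bar S$. It also satisfies the conclusion of Lemma~\ref{lem:basic}(b), as well as \eqref{eq:cost} with the function $a_Q$ of $\nu_Q$ extended by zero (and $a_\varnothing=0$). Its functions are Lipschitz on open segments, and they can be discontinuous only at the vertices of $S\setminus Q$.

\medskip\noindent\textbf{(2)} Give the pairs $(U,W)$ the measure $\rho(dU,dW)=\nu_S(dU)\,\tilde\nu_{S_U}(dW)$, and put
\[
Z(p)=F\bigl(U(p),W(p)\bigr).
\]
Let $\nu^*$ be the image of $R\rho$ under the map $(U,W)\mapsto Z$. Since $Z\le2U$, and $U$ vanishes at the vertices outside $S_U$, the function $Z$ is continuous. So it is a window. For each $p$, the $\rho$-distribution of $(U(p),W(p))$, restricted to $(0,1]^2$, is Lebesgue measure. By (i) and (ii) of Lemma~\ref{lem:corner}, $\nu^*$ satisfies \eqref{eq:unif}.

\medskip\noindent\textbf{(3)} We bound the cost. By Fubini's theorem, for almost every $p$, both $U$ and $W$ are differentiable at $p$ for $\rho$-almost all pairs. If moreover $Z(p)>0$, then by (2) the function $F$ is differentiable at $(U(p),W(p))$, apart from a null set of pairs. Thus, with all functions evaluated at $p$,
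\[
\int\varphi(Z)\,Z'^2\,d\nu^*=R\int\varphi(F)\Bigl(F_u^2\,U'^2+2F_uF_v\,U'W'+F_v^2\,W'^2\Bigr)\,d\rho .
\]
We treat the three terms separately.

In the first term, integrate over $W$ by \eqref{eq:unif}. This leaves $U'^2$ times the test function $u\mapsto\int_0^1\varphi(F)F_u^2\,dv$, evaluated at $U(p)$. By \eqref{eq:cost} and (iii), the $\rho$-integral is at most $\frac{27}{16}\,a_S(p)\int_0^1\varphi$.

In the third term, fix $U$ and apply \eqref{eq:cost} to $\tilde\nu_{S_U}$. By (iv), the $\rho$-integral is at most $\frac{15}8\int a_{S_U}(p)\,\nu_S(dU)\cdot\int_0^1\varphi$.

The middle term is integrable by the Cauchy--Schwarz inequality. For fixed $U$, the factor $\varphi(F)F_uF_v$ is a test function of $W(p)$. So the integral over $W$ is zero, by Lemma~\ref{lem:basic}(b). As there are only finitely many sets $S_U$, one null set of points $p$ serves for all of them.

Consequently $\nu^*$ satisfies \eqref{eq:cost} with
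\[
a^*(p)=R\left(\frac{27}{16}\,a_S(p)+\frac{15}8\int a_{S_U}(p)\,\nu_S(dU)\right).
\]
By \eqref{eq:vol}, $\int a^*\,dp\le Mb^2d(S)$.

\medskip\noindent\textbf{(4)} If $W$ is a dummy function, then $S_Z=\varnothing$. Otherwise $S_Z\subseteq S_W\subseteq S_U$, and so
\[
d(S_Z)\left(2^{k+1}-\log_2\frac{|S|}{|S_Z|}\right)_+\le d(S_W)\left[\left(2^k-\log_2\frac{|S|}{|S_U|}\right)_++\left(2^k-\log_2\frac{|S_U|}{|S_W|}\right)_+\right].
\]
Integrating over $W$, with the help of \eqref{eq:vol} for $\nu_{S_U}$, and then over $U$, we obtain \eqref{eq:short}.
\end{proof}

\section{Partition into expanders}\label{sec:partition}

We now have the tools for Theorems~\ref{thm:one} and~\ref{thm:main}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:one}]
Let
\[
L=\log_2n,\qquad\beta=\frac\eps{2L},\qquad\Lambda=\frac{\eps^2}{625\,L^{19/10}},\qquad b_k=4\sqrt{\Lambda M^k}.
\]
Note that $\Lambda/30\ge\lambda_*(n,\eps)$. Suppose, for a contradiction, that every non-empty set $T$ with $\lambda(T)\ge\Lambda/30$ has $\nabla(T)>\eps\,d(T)$.

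\medskip\noindent\textbf{(1)} We pass to a set which is expensive to cut. Choose a non-empty $X\subseteq V$ that minimizes
\[
\frac{\nabla(X)}{d(X)}+\beta\log_2|X|,
\]
and let $\phi=\nabla(X)/d(X)$. Comparison with $V$ gives $\phi\le\eps/2$. For each non-empty $S\subseteq X$,
\begin{equation}\label{eq:min}
\nabla(S)\ge\left(\phi+\beta\log_2\frac{|X|}{|S|}\right)d(S).
\end{equation}
Write $\nabla_X(S)=w(S,X\setminus S)$. For $T\subseteq X$ we have $\nabla(X\setminus T)\ge\phi\,d(X\setminus T)$, and therefore
\[
\nabla(T)=\nabla(X)-\nabla(X\setminus T)+2\nabla_X(T)\le\frac\eps2\,d(T)+2\nabla_X(T).
\]
So our assumption implies that
\begin{equation}\label{eq:hyp}
d(T)\le\frac4\eps\,\nabla_X(T)\qquad\text{for all }T\subseteq X\text{ with }\lambda(T)\ge\Lambda/30 .
\end{equation}

\medskip\noindent\textbf{(2)} We claim that, for every $k\ge0$, each non-empty $S\subseteq X$ carries a family $\nu_{k,S}$ of cost at most $b_k$, with
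\begin{equation}\label{eq:ind}
D_k(\nu_{k,S})\le\frac4\eps\,(2R)^k\bigl(\nabla_X(S)+b_k\,d(S)\bigr).
\end{equation}
For $k=0$, take the family of Lemma~\ref{lem:leaf}. Its shortfall is at most $d(T)$. By Lemma~\ref{lem:split}, either $T$ is empty, or \eqref{eq:hyp} applies to it and $\nabla_X(T)\le\nabla_X(S)+b_0\,d(S)$.

Given the claim for $k$, let $\nu_{k+1,S}$ be the family from Lemma~\ref{lem:product}. Its cost is at most $\sqrt M\,b_k=b_{k+1}$. By \eqref{eq:short}, \eqref{eq:ind}, \eqref{eq:vol} and Lemma~\ref{lem:basic}(a) with $Q=X$,
\[
D_{k+1}(\nu_{k+1,S})\le R\cdot\frac4\eps\,(2R)^k\bigl(2\nabla_X(S)+3b_k\,d(S)\bigr).
\]
Since $\frac32b_k\le b_{k+1}$, the claim follows.

\medskip\noindent\textbf{(3)} Let $k$ be the largest integer with $(2R)^k\le L$, and let $\nu=\nu_{k,X}$. Apply \eqref{eq:min} to the sets $S_W$ and integrate. By \eqref{eq:vol} and Lemma~\ref{lem:basic}(a) with $Q=V$,
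\[
\beta\int d(S_W)\log_2\frac{|X|}{|S_W|}\,d\nu\le\int\nabla(S_W)\,d\nu-\nabla(X)\le b_k\,d(X).
\]
The integral on the left is at least $2^kd(X)-D_k(\nu)$. Using \eqref{eq:ind} and $\nabla_X(X)=0$, we get
\[
2^k\le\frac{b_k}\beta+\frac4\eps\,(2R)^k\,b_k\le\frac{6L}\eps\,b_k,
\]
that is, $\eps^2\le576\,\Lambda L^2(M/4)^k$. Now
\[
\left(\frac M4\right)^{10}=\left(\frac{475}{512}\right)^{10}<0.473<\frac{12}{25}=\frac1{2R}.
\]
Since $(2R)^{k+1}>L$, this gives $(M/4)^k\le(2R/L)^{1/10}<1.08\,L^{-1/10}$. Hence
\[
\eps^2<623\,\Lambda L^{19/10}<\eps^2,
\]
which is the desired contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $V_1$ be the set given by Theorem~\ref{thm:one}. Delete it, and add $w(\{x\},V_1)$ to the loop at each remaining vertex $x$. The degrees of the remaining vertices do not change, and neither does $\lambda(S)$ for $S\subseteq V\setminus V_1$. Repeat until at most one vertex is left; such a vertex forms the last part. The number of vertices only decreases, so every part has gap at least $\lambda_*(n,\eps)$. At step $i$ we cut edges of total weight $\sum_{j>i}w(V_i,V_j)\le\eps\,d(V_i)$, and it remains to sum over $i$.
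\end{proof}

\begin{remark}
The function in Lemma~\ref{lem:corner} was chosen to keep the arithmetic simple, and we do not expect $19/10$ to be the true exponent. The proof uses exact minimizers, so it establishes existence only.
\end{remark}

\section{Fractional partitions}\label{sec:fractional}

In this section we prove Theorem~\ref{thm:frac} and show that it is sharp. The idea of splitting a measure for as long as enough information is gained is familiar from the decomposition theorems of Austin~\cite{Aus}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:frac}]
Let $\gamma=\eps/\log n$. For a function $f\ge0$ on $V$, put
\[
K(f)=\sum_{xy\in E(V)}w(x,y)\,H\bigl(f(x),f(y)\bigr)+\gamma\Ent_d(f).
\]
The function $K$ is continuous and homogeneous of degree one. Apply Carath\'eodory's theorem for cones to the vectors $(f_i,K(f_i))\in\mathbb R^{n+1}$. It shows that every value of $\sum_iK(f_i)$ is attained by a fractional partition with at most $n+1$ parts. By compactness, some fractional partition maximizes $\sum_iK(f_i)$. We fix one.

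\medskip\noindent\textbf{(1)} The $d$-average of $f_i$ is at least $d(x)f_i(x)/d(V)$ for each $x$. Hence
\[
\sum_i\Ent_d(f_i)\le\sum_xd(x)\log\frac{d(V)}{d(x)}\le d(V)\log n .
\]
Comparison with the partition that has a single part shows that the lost edge weight is at most $\gamma\,d(V)\log n=\eps\,d(V)$.

\medskip\noindent\textbf{(2)} Passing to $|g|$ and using continuity, it suffices to prove \eqref{eq:lsi} for $g>0$. Let $f=f_i$. For small $t>0$, split $f$ into $tg^2f$ and $(1-tg^2)f$. The sum of the entropies increases by
\[
\Ent_{d_i}(tg^2)+\Ent_{d_i}(1-tg^2)\ge t\Ent_{d_i}(g^2).
\]
Consider an edge $xy$ with $w_i(x,y)>0$, and write
\[
a=g(x)^2,\qquad b=g(y)^2,\qquad\alpha=\frac{f(x)}{f(x)+f(y)},\qquad\bar\alpha=1-\alpha .
\]
The weight that this edge loses in the split is $t\,w_i(x,y)\,\Delta+O(t^2)$, where
\[
\Delta=\bar\alpha a+\alpha b-\frac{ab}{\alpha a+\bar\alpha b}=\frac{\alpha\bar\alpha\,(a-b)^2}{\alpha a+\bar\alpha b}\le\bigl(g(x)-g(y)\bigr)^2 .
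\]
The last step is the Cauchy--Schwarz inequality $\alpha\bar\alpha(\sqrt a+\sqrt b\,)^2\le\alpha a+\bar\alpha b$. The other edges are unaffected. By maximality, the total loss is at least $\gamma t\Ent_{d_i}(g^2)$. Dividing by $t$ and letting $t\to0$ gives \eqref{eq:lsi}.

Finally, apply \eqref{eq:lsi} to $1+\delta g$ and let $\delta\to0$. This gives the bound $2\gamma$ for the spectral gap.
\end{proof}

\begin{remark}\label{rem:cube}
Consider the hypercube $\{0,1\}^m$ with unit weights, so that $m=\log_2n$. Suppose that a part $f$ retains positive weight on some edge in direction $j$, and let $g(x)=x_j$. For each edge $xy$ in this direction and each real $c$,
\[
f(x)\bigl(g(x)-c\bigr)^2+f(y)\bigl(g(y)-c\bigr)^2\ge\tfrac12H\bigl(f(x),f(y)\bigr).
\]
These edges form a perfect matching, $g$ is constant across all other edges, and all degrees equal $m$. Summing, we see that the part has spectral gap at most $2/m$. If $\eps<1/2$, then some part must retain an edge. So the order $1/\log n$ in Theorem~\ref{thm:frac} is optimal. Taking $f$ to be an indicator function shows that the exponent in Theorem~\ref{thm:main} cannot be made smaller than $1$.
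\end{remark}

\end{document}
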